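\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hz}{\widehat{0}}
\newcommand{\ho}{\widehat{1}}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tor}{Tor}

\title{Lower bound theorems for the order complex of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite lattice whose order complex has non-zero reduced homology in degree $k-2$ has at least as many chains of each length as the Boolean lattice of rank $k$. No assumption is made on the length of the lattice or on the existence of a rank function. If the lattice has the Helly property, the Boolean lattice can be replaced by the face lattice of the $(k-1)$-cube. In both cases we describe when equality holds. We also show that a $\ZZ^n$-graded module of projective dimension $k$ has at least $\binom{k}{j}$ distinct multidegrees in homological degree $j$, and we give a stronger sharp bound for monomial ideals whose associated primes have height at most two.
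\end{abstract}

\maketitle

\section{Introduction}

This paper is about the least possible size of a lattice whose order complex has homology in a prescribed degree. All posets are finite. If $P$ has a least element $\hz$ and a greatest element $\ho\neq\hz$, we write $\Delta(P)$ for the simplicial complex of chains in $P\setminus\{\hz,\ho\}$, and $f_i(P)$ for the number of its $i$-dimensional faces. Homology is reduced, and its coefficients lie in a fixed ring, which is $\ZZ$ or a field.

For general posets, homology in high degree says little about size. The smallest poset with $\HH_{k-2}(\Delta(P))\neq0$ has only $2(k-1)$ elements besides $\hz$ and $\ho$ (see \cite{K97}). Small examples also occur naturally. The poset of proper divisibility $P(k,2k-2)$ of Bolognini, Macchia, Ventura and Welker has $2k^2-2k+1$ elements, a $\mathrm{CL}$-shellable dual, and homology in degree $k-2$ \cite[Thms.~1.3 and 2.2]{BMVW}. Lattices behave differently. Meshulam \cite{M08} proved that a lattice with homology in degree $k-2$ has at least $2^k$ elements, with equality only for the Boolean lattice $B_k$. Our first result is that $B_k$ minimizes the whole $f$-vector.

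\begin{theorem}\label{T.boolean}
Let $k\geq2$ and let $L$ be a lattice with $\HH_{k-2}(\Delta(L))\neq0$. Then $f_i(L)\geq f_i(B_k)$ for every $i$.
\end{theorem}

The case $i=0$ is Meshulam's bound. Athanasiadis \cite{A10} proved the theorem, and its refinement to flag $f$-vectors, when $L$ is graded of rank $k$, so that the homology lies in the top dimension. Erdmann \cite[Thm.~26]{E17} showed, without a grading, that there are at least $k!$ maximal chains of length at least $k$. For face lattices of polytopes and for Gorenstein$^*$ lattices, the Boolean lattice is known to minimize the $cd$-index \cite{BE00,EK07}. Theorem~\ref{T.boolean} applies to every lattice and to every homological degree. This is the generality needed for lcm-lattices of monomial ideals, which are usually not graded.

The second result has a different extremal lattice. We say that $L$ is \emph{Helly} if every non-empty set of elements of $L\setminus\{\hz\}$ whose pairwise meets are different from $\hz$ has meet different from $\hz$. Examples are the lattice of intersections of facets of a flag complex, the lattice of intervals of any lattice, and the lcm-lattice of the cover ideal of a graph. Let $Q_d$ be the face lattice of the $d$-dimensional cube, including the empty face. It is a Helly lattice of rank $d+1$.

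\begin{theorem}\label{T.cube}
Let $k\geq2$ and let $L$ be a Helly lattice with $\HH_{k-2}(\Delta(L))\neq0$. Then $f_i(L)\geq f_i(Q_{k-1})$ for every $i$. In particular, $|L|\geq 3^{k-1}+1$.
\end{theorem}

Both theorems follow from a statement in which homology takes the place of rank. For $j\geq1$ we call $x\in L$ \emph{$j$-essential} if $x\neq\hz$ and $\HH_{j-2}(\Delta([\hz,x]))\neq0$. By convention, $\hz$ is the only $0$-essential element.

\begin{theorem}\label{T.flag}
Let $k\geq 2$ and let $L$ be a lattice with $\HH_{k-2}(\Delta(L))\neq0$. Let $M=B_k$, or let $L$ be Helly and $M=Q_{k-1}$. Then there is an injective map from the faces of $\Delta(M)$ to the faces of $\Delta(L)$ which sends a chain with ranks $j_1<\dots<j_m$ to a chain $x_1<\dots<x_m$ in which each $x_t$ is $j_t$-essential.
\end{theorem}

Equality in a single dimension already forces a copy of the extremal lattice.

\begin{proposition}\label{P.equality}
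Let $L$ and $M$ be as in Theorem~\ref{T.flag} and let $0\leq i\leq k-2$. Then $f_i(L)=f_i(M)$ if and only if $L$ has an induced subposet isomorphic to $M$ that contains $\hz$, $\ho$ and every $i$-dimensional face of $\Delta(L)$. In particular, $f_0(L)=f_0(M)$ only if $L\cong M$.
\end{proposition}

The plan of first counting elements with non-trivial lower intervals, and then passing to those intervals, is taken from \cite{A10}. The new step is the count itself. We show that the homology of an interval is carried by the nerve of any family of elements lying above its essential elements of the next lower degree. This lets us run an induction in which a few principal ideals are avoided, and no rank function is needed.

Essential elements of an lcm-lattice are the multidegrees of syzygies, so our results have an algebraic side. Let $S=K[x_1,\dots,x_n]$, where $K$ is a field. Brun and R\"omer \cite{BR04} proved that a finitely generated $\ZZ^n$-graded $S$-module of projective dimension $k$ has $j$th Betti number at least $\binom kj$. We show that the bound remains true when syzygies of equal multidegree are counted only once.

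\begin{theorem}\label{T.syzygies}
\hfill
\begin{enumerate}
\item[(i)] Let $N$ be a finitely generated $\ZZ^n$-graded $S$-module with $\Tor_k(N,K)\neq0$. Then there are $2^k$ distinct multidegrees $a_U$, indexed by $U\subseteq\{1,\dots,k\}$, with $\Tor_{|U|}(N,K)_{a_U}\neq0$.
\item[(ii)] Let $0\neq I\subsetneq S$ be a monomial ideal whose associated primes have height at most two, and assume $\Tor_d(I,K)\neq0$. Then there are $3^d$ distinct multidegrees that split into classes of sizes $2^{d-j}\binom dj$, $0\leq j\leq d$, such that $\Tor_j(I,K)_a\neq0$ for each $a$ in the $j$th class.
\end{enumerate}
\end{theorem}

We treat only lower bounds. The opposite problem, of how large the M\"obius number or the homology of a lattice of given size can be (see \cite{Z91}), is not settled here. We also leave the following questions open.

\begin{question}
Suppose that every subset of $L$ with meet $\hz$ contains at most $r$ elements with meet $\hz$, and that $\HH_{k-2}(\Delta(L))\neq0$. What is the least value of $f_i(L)$? Theorems~\ref{T.cube} and~\ref{T.boolean} give the answer for $r=2$ and for $r\geq k$.
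\end{question}

\begin{question}
Does every $(k-2)$-cycle that is not a boundary in the order complex of a lattice involve at least $k!$ simplices?
\end{question}

The paper is organized in four further sections. Section~\ref{S.nerves} contains two lemmas on nerves. In Section~\ref{S.elements} we count essential elements and give applications to flag complexes and to intervals. In Section~\ref{S.chains} we pass from elements to chains and prove Theorems~\ref{T.boolean}--\ref{T.flag} and Proposition~\ref{P.equality}. Theorem~\ref{T.syzygies} is proved in Section~\ref{S.syzygies}.

\section{Essential elements and nerves}\label{S.nerves}

We write $[m]=\{1,\dots,m\}$. The complex $\{\emptyset\}$ has non-zero homology exactly in degree $-1$, so the $1$-essential elements of a lattice are its atoms. In $B_k$ and in $Q_{k-1}$, an element is $j$-essential if and only if it has rank $j$. In a general lattice, being essential does not behave like a rank function.

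\begin{example}
In the lattice of sets $\{\emptyset,1,2,3,12,123\}$, the comparable elements $12$ and $123$ are both $2$-essential. If we add to $B_3$ an element comparable only to $\hz$ and $\ho$, then $\ho$ becomes both $2$-essential and $3$-essential. The top element of a three-element chain is not $j$-essential for any $j$.
\end{example}

Let $y\neq\hz$ be an element of a lattice $L$ and let $t_1,\dots,t_r\in L$. Their \emph{nerve below $y$} is the simplicial complex
\[
\mathcal N_y(t_1,\dots,t_r)=\Big\{U\subseteq[r]\;:\;y\wedge\bigwedge_{u\in U}t_u\neq\hz\Big\}.
\]
We use the nerve theorem in the following form \cite[Thm.~10.6]{B95}: if a simplicial complex is a union of subcomplexes whose non-empty intersections are all contractible, then it is homotopy equivalent to the nerve of this covering.

\begin{lemma}\label{L.nerve}
Let $k\geq2$, let $y$ be $k$-essential, and let $t_1,\dots,t_r\in L$ satisfy $y\nleq t_u$ for all $u$. Assume that every $(k-1)$-essential element $x<y$ satisfies $x\leq t_u$ for some $u$. Then
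\[
\HH_{k-2}\big(\mathcal N_y(t_1,\dots,t_r)\big)\neq0 .
\]
\end{lemma}

\begin{proof}
In this proof we identify a subset of the open interval $(\hz,y)$ with the complex of all its chains. Since $y\wedge t_u<y$, the set
\[
J=\bigcup_{u=1}^r(\hz,y\wedge t_u]
\]
is an order ideal of $(\hz,y)$. The intersection of the sets $(\hz,y\wedge t_u]$, for $u$ in a non-empty set $U$, is $(\hz,y\wedge\bigwedge_{u\in U}t_u]$, which is empty or a cone. So $J$ is homotopy equivalent to $\mathcal N_y(t_1,\dots,t_r)$.

Now add the elements of $(\hz,y)\setminus J$ to $J$ one at a time, following a linear extension. Suppose that $P$ has been built and $x$ is the next element. Then $P$ contains $(\hz,x)$ and contains no element above $x$. Hence $P\cup\{x\}$ arises from $P$ by attaching a cone over $(\hz,x)$, and there is an exact sequence
\[
\HH_{k-2}(P)\longrightarrow\HH_{k-2}(P\cup\{x\})\longrightarrow\HH_{k-3}\big((\hz,x)\big).
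\]
As $x\notin J$, it is not $(k-1)$-essential, so the last group vanishes. Composing the resulting surjections, we see that $\HH_{k-2}(J)$ maps onto $\HH_{k-2}((\hz,y))\neq0$.
\end{proof}

If $L$ is Helly, then every nerve $\mathcal N_y(t_1,\dots,t_r)$ is a \emph{flag} complex: a set of vertices is a face as soon as any two of its members form an edge. For such complexes we need a known vanishing statement (compare \cite{W14}), whose short proof we include. A set of vertices is \emph{independent} if it contains no edge.

\begin{lemma}\label{L.flag}
Let $\Gamma$ be a flag complex whose vertex set is the union of a face and $r$ independent sets. Then $\HH_i(\Gamma)=0$ for all $i\geq r$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $\Gamma$ is a simplex or $\{\emptyset\}$. Otherwise let $A$ be one of the independent sets, and let $\Gamma_0$ be the subcomplex induced on the vertices outside $A$. Then $\Gamma$ is obtained from $\Gamma_0$ by attaching a cone over $\lk_\Gamma(v)$ for each $v\in A$. This gives an exact sequence
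\[
\HH_i(\Gamma_0)\longrightarrow\HH_i(\Gamma)\longrightarrow\bigoplus_{v\in A}\HH_{i-1}(\lk_\Gamma(v)).
\]
Since $\Gamma$ is flag, each of these links is an induced subcomplex of $\Gamma_0$. So $\Gamma_0$ and the links satisfy the hypothesis with $r-1$ in place of $r$, and both outer terms vanish for $i\geq r$.
\end{proof}

\section{Counting essential elements}\label{S.elements}

The next two propositions are the core of the paper. We only need them for $r=0$, but the general case is what makes the induction work.

\begin{proposition}\label{P.boolean}
Let $y\in L$ be $k$-essential, let $0\leq r\leq k$, and let $t_1,\dots,t_r\in L$ satisfy $y\nleq t_u$ for all $u$. Then there is an injective map $\varphi$ from the subsets of $[k-r]$ to $[\hz,y]$ such that:
\begin{enumerate}
\item[(i)] $\varphi(\emptyset)=y$, and $\varphi(U)$ is $(k-|U|)$-essential for every $U$;
\item[(ii)] no value of $\varphi$ lies below any $t_u$;
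\item[(iii)] there are elements $y_1,\dots,y_{k-r}<y$ such that every value of $\varphi$ other than $y$ lies below one of them.
\end{enumerate}
\end{proposition}

Here and in what follows, ``$x$ lies below $t$'' means $x\leq t$.

\begin{proof}
We use induction on $m=k-r$. If $m=0$, we set $\varphi(\emptyset)=y$.

Let $m\geq1$. We claim that there is a $(k-1)$-essential element $y'<y$ lying below no $t_u$. If $k=1$, then $r=0$ and we take $y'=\hz$. Let $k\geq2$ and suppose that there is no such element. By Lemma~\ref{L.nerve}, the nerve $\mathcal N_y(t_1,\dots,t_r)$ has homology in degree $k-2$. But it has at most $r\leq k-1$ vertices, so it is a simplex or has dimension less than $k-2$. This contradiction proves the claim.

We now apply the induction hypothesis twice:
\begin{itemize}
\item to the $(k-1)$-essential element $y'$ and the list $t_1,\dots,t_r$, obtaining a map $\varphi'$;
\item to the $k$-essential element $y$ and the list $t_1,\dots,t_r,y'$, obtaining a map $\varphi''$.
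\end{itemize}
Both maps are defined on the subsets of $[m-1]$. For $U\subseteq[m-1]$ set
\[
\varphi(U\cup\{m\})=\varphi'(U),\qquad\varphi(U)=\varphi''(U).
\]
All values of $\varphi'$ lie below $y'$ and no value of $\varphi''$ does, so $\varphi$ is injective. Properties (i) and (ii) are inherited from $\varphi'$ and $\varphi''$. For (iii), take $y'$ together with the $m-1$ elements provided for $\varphi''$.
\end{proof}

In a Helly lattice we can find two new essential elements at each step, and avoiding both costs no more than avoiding one. For a sign vector $s\in\{0,+,-\}^m$, let $|s|$ be the number of its non-zero entries. We call a pair $(t^+,t^-)$ of elements \emph{disjoint} if $t^+\wedge t^-=\hz$.

\begin{proposition}\label{P.cube}
Let $L$ be Helly, let $y\in L$ be $k$-essential, and let $0\leq r\leq k-1$. Let $(t_1^+,t_1^-),\dots,(t_r^+,t_r^-)$ be disjoint pairs with $y\nleq t_u^\pm$ for all $u$. Then there is an injective map $\varphi\colon\{0,+,-\}^{k-1-r}\to(\hz,y]$ such that:
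\begin{enumerate}
\item[(i)] $\varphi(0,\dots,0)=y$, and $\varphi(s)$ is $(k-|s|)$-essential for every $s$;
\item[(ii)] no value of $\varphi$ lies below any $t_u^\pm$;
\item[(iii)] there are $k-1-r$ disjoint pairs of elements smaller than $y$ such that every value of $\varphi$ other than $y$ lies below a member of one of these pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m=k-1-r$. If $m=0$, we send the empty sign vector to $y$.

Let $m\geq1$, so that $k-2\geq r\geq 0$. Let $C$ be the set of $(k-1)$-essential elements $x<y$ that lie below no $t_u^\pm$. Note that $\hz\notin C$. Let $\mathcal N$ be the nerve below $y$ of the list formed by the elements $t_u^\pm$ and the elements of $C$. By Lemma~\ref{L.nerve}, we have $\HH_{k-2}(\mathcal N)\neq0$.

We claim that $C$ contains a disjoint pair $(y^+,y^-)$. Otherwise, since $\mathcal N$ is flag, the vertices coming from $C$ form a face of $\mathcal N$, possibly the empty one. The vertices coming from a pair $(t_u^+,t_u^-)$ form an independent set. As $k-2\geq r$, Lemma~\ref{L.flag} gives $\HH_{k-2}(\mathcal N)=0$, a contradiction.

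We apply the induction hypothesis three times:
\begin{itemize}
\item to each of the $(k-1)$-essential elements $y^+$ and $y^-$, with the given $r$ pairs, obtaining maps $\varphi^+$ and $\varphi^-$;
\item to the $k$-essential element $y$, with the given pairs and the pair $(y^+,y^-)$, obtaining a map $\varphi^0$.
\end{itemize}
All three maps are defined on $\{0,+,-\}^{m-1}$. Set $\varphi(s,\varepsilon)=\varphi^\varepsilon(s)$ for $\varepsilon\in\{0,+,-\}$. The values of $\varphi^+$ and $\varphi^-$ lie in $(\hz,y^+]$ and $(\hz,y^-]$, respectively, and these sets do not meet because $y^+\wedge y^-=\hz$. The values of $\varphi^0$ lie in neither set. So $\varphi$ is injective. Properties (i) and (ii) are inherited. For (iii), take $(y^+,y^-)$ together with the $m-1$ pairs provided for $\varphi^0$.
\end{proof}

Meshulam \cite{M03} proved that a flag complex with homology in degree $d-1$ has at least as many faces in each dimension as the boundary of the $d$-dimensional cross-polytope. Proposition~\ref{P.cube} gives a counterpart in which faces are sorted by the homology of their links.

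\begin{corollary}\label{C.flag}
Let $d\geq1$ and let $\Gamma$ be a flag complex with $\HH_{d-1}(\Gamma)\neq0$. Then $\Gamma$ has $3^d$ distinct faces $\sigma_s$, indexed by $s\in\{0,+,-\}^d$, such that $\HH_{d-1-|s|}(\lk_\Gamma(\sigma_s))\neq0$.
\end{corollary}

\begin{proof}
Call a face \emph{closed} if it is an intersection of facets. Order the closed faces by reverse inclusion and adjoin a least element $\hz$. The result is a lattice $L$. A family of closed faces has meet different from $\hz$ exactly when its union is a face, so $L$ is Helly. Since $\Gamma$ is not a cone, the greatest element of $L$ is the empty face.

Fix a closed face $\sigma$. On the poset of faces properly containing $\sigma$, send each face to the least closed face containing it. This is a closure operator, and hence a homotopy equivalence onto its image \cite[Cor.~10.12]{B95}. Thus $\Delta([\hz,\sigma])$ is homotopy equivalent to $\lk_\Gamma(\sigma)$. Now apply Proposition~\ref{P.cube} with $y=\ho$, $k=d+1$ and $r=0$.
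\end{proof}

The Helly case also says something about every lattice.

\begin{corollary}\label{C.intervals}
Let $k\geq 1$ and let $L$ be a lattice with $\HH_{k-2}(\Delta(L))\neq0$. Then $L$ has $3^k$ distinct closed intervals $I_s$, indexed by $s\in\{0,+,-\}^k$, such that $I_s$ is a single element if $|s|=k$, and $\HH_{k-2-|s|}(\Delta(I_s))\neq0$ if $|s|<k$.
\end{corollary}

\begin{proof}
The closed intervals of $L$ and the empty set form a lattice under inclusion, whose meet is intersection. It is Helly: if intervals $[x_u,y_u]$ intersect pairwise, then $x_u\leq y_v$ for all $u,v$, so they all contain $\bigvee_u x_u$. For $x<y$, the order complex of the non-empty proper subintervals of $[x,y]$ is homeomorphic to the suspension of $\Delta([x,y])$, by \cite{W88}. So $[x,y]$ is $(j+1)$-essential exactly when $\HH_{j-2}(\Delta([x,y]))\neq0$, while the $1$-essential intervals are the single elements. Apply Proposition~\ref{P.cube} to the $(k+1)$-essential element $[\hz,\ho]$, with $r=0$.
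\end{proof}

\section{Chains in the order complex}\label{S.chains}

Throughout this section, either $M_j=B_j$ for all $j\geq1$, or $L$ is Helly and $M_j=Q_{j-1}$ for all $j\geq 1$. In both cases, an element $\sigma\in M_k$ of rank $j\geq1$ satisfies $[\hz,\sigma]\cong M_j$. We fix such an isomorphism for each $\sigma$.

A subset $U\subseteq[k]$ corresponds, by taking its complement, to an element of rank $k-|U|$ in $B_k$. A sign vector $s\in\{0,+,-\}^{k-1}$ corresponds to a non-empty face of the $(k-1)$-cube, which has rank $k-|s|$ in $Q_{k-1}$. So Propositions~\ref{P.boolean} and~\ref{P.cube}, with $r=0$, give the following.

\begin{itemize}
\item[($\star$)] For every $k\geq1$ and every $k$-essential $y\in L$ there is an injective map $\varphi_{y,k}$ from $M_k\setminus\{\hz,\ho\}$ to $(\hz,y)$ which sends elements of rank $j$ to $j$-essential elements.
\end{itemize}

The maps in ($\star$) need not preserve order. We therefore build each chain from the top down, choosing a new map at every step.

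\begin{proof}[Proof of Theorem~\ref{T.flag}]
For every $k\geq 1$ and every $k$-essential $y$, we construct a map $\Phi_{y,k}$ from the faces of $\Delta(M_k)$ to the faces of $\Delta([\hz,y])$ with the properties stated in the theorem. The case $y=\ho$ is the assertion.

We use induction on $k$. The empty chain is sent to the empty chain, which settles $k=1$. Let $c$ be a non-empty face of $\Delta(M_k)$, let $\sigma$ be its largest element, and let $j<k$ be the rank of $\sigma$. The element $x=\varphi_{y,k}(\sigma)$ is $j$-essential, and $c\setminus\{\sigma\}$ is a face of $\Delta([\hz,\sigma])\cong\Delta(M_j)$. Set
\[
\Phi_{y,k}(c)=\Phi_{x,j}(c\setminus\{\sigma\})\cup\{x\}.
\]
This is a chain in $(\hz,y)$ with largest element $x$. By induction it has as many elements as $c$, and they are essential in the required degrees.

It remains to check injectivity. The chain $\Phi_{y,k}(c)$ determines $x$. Since $\varphi_{y,k}$ is injective, $x$ determines $\sigma$, and hence $j$. Finally, $\Phi_{x,j}$ is injective by induction, so $c\setminus\{\sigma\}$ is determined as well.
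\end{proof}

\begin{proof}[Proof of Theorems~\ref{T.boolean} and~\ref{T.cube}]
The map of Theorem~\ref{T.flag} is injective and preserves dimension. The last assertion of Theorem~\ref{T.cube} is the case $i=0$, because the $(k-1)$-cube has $3^{k-1}$ non-empty faces.
\end{proof}

\begin{remark}
Suppose that $L$ is graded of rank $k$. A $j$-essential element has rank at least $j$. On the other hand, the construction in Section~\ref{S.elements} reaches the image of a rank $j$ element from $\ho$ by $k-j$ strict descents, so this image has rank at most $j$. The same holds in lower intervals. Hence the map of Theorem~\ref{T.flag} preserves ranks. For $M=B_k$ this recovers the theorem of Athanasiadis \cite{A10}. For $M=Q_{k-1}$ it shows that the cube minimizes the flag $f$-vector among graded Helly lattices of rank $k$ with non-zero top homology.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P.equality}]
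The condition is clearly sufficient. Conversely, assume $f_i(L)=f_i(M)$. Then $\Phi_{\ho,k}$ is a bijection on $i$-dimensional faces.

Let $x<\ho$ be $(k-1)$-essential. The interval $(\hz,x)$ has homology in degree $k-3$, so it contains a chain with $k-2\geq i$ elements. Hence $x$ is the largest element of an $i$-dimensional face of $\Delta(L)$, and so $x$ is a value of $\varphi_{\ho,k}$. It follows that $x$ lies below one of the elements provided by part (iii) of Proposition~\ref{P.boolean} or Proposition~\ref{P.cube}. Denote these elements by $y_v$, $v\in V$, and let $\mathcal N$ be their nerve below $\ho$. Lemma~\ref{L.nerve} gives $\HH_{k-2}(\mathcal N)\neq0$. For $U\subseteq V$ put $y_U=\bigwedge_{v\in U}y_v$.

First let $M=B_k$. Then $|V|=k$, so $\mathcal N$ is the boundary of the simplex on $V$. Let $U\subseteq V$ and $v\notin U$. If $y_U\leq y_v$, then $y_{V\setminus\{v\}}=y_V=\hz$, although $V\setminus\{v\}$ is a face of $\mathcal N$. Thus $y_U\leq y_v$ only for $v\in U$.

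Now let $M=Q_{k-1}$. Then $V$ indexes $k-1$ disjoint pairs, so $\mathcal N$ is a subcomplex of the boundary of the $(k-1)$-dimensional cross-polytope. Since it has homology in degree $k-2$, it is the whole boundary. Let $U$ be a face, let $v\notin U$, and let $\bar v$ be the partner of $v$. Then $U\cup\{\bar v\}$ is a face. If $y_U\leq y_v$, then $y_{U\cup\{\bar v\}}\leq y_v\wedge y_{\bar v}=\hz$, a contradiction. Again $y_U\leq y_v$ only for $v\in U$.

In both cases, faces $U,W$ of $\mathcal N$ satisfy $y_U\leq y_W$ if and only if $W\subseteq U$. So the elements $y_U$, $U\in\mathcal N$, together with $\hz$, form an induced subposet isomorphic to $M$, whose greatest element is $y_\emptyset=\ho$. It contains $f_i(M)=f_i(L)$ faces of $\Delta(L)$ of dimension $i$, that is, all of them.
\end{proof}

\section{Multidegrees of syzygies}\label{S.syzygies}

For part (i) of Theorem~\ref{T.syzygies} we repeat the proof of Proposition~\ref{P.boolean} in terms of free complexes. Avoiding a principal ideal corresponds to passing to a quotient complex.

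\begin{lemma}\label{L.complex}
Let $F$ be a complex of finitely generated free $\ZZ^n$-graded $S$-modules with fixed homogeneous bases, such that $\partial F\subseteq(x_1,\dots,x_n)F$. Assume that $H_i(F)=0$ for $i>h$, and that $F_{h+m}\neq0$ for some $m\geq0$. Then there are distinct multidegrees $a_U$, $U\subseteq[m]$, such that $F_{h+|U|}$ has a basis element of multidegree $a_U$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\geq1$ and let $e$ be a basis element of $F_{h+m}$. If $\partial e=0$, then $e$ is a boundary and lies in $(x_1,\dots,x_n)F$, which is impossible. So some basis element $e'$ of $F_{h+m-1}$ occurs in $\partial e$. Its coefficient is a scalar times a monomial of positive degree. Hence there is a coordinate $v$ with $\deg_v e'<\deg_v e$. Put $c=\deg_v e'$.

Let $F'$ be spanned by the basis elements with $\deg_v\leq c$. It is a subcomplex of $F$. For a multidegree $a$, let $a'$ be obtained by replacing $a_v$ with $\min(a_v,c)$. Then $F'_{a'}=F_{a'}$, and multiplication by $x_v^{a_v-a'_v}$ is an isomorphism of complexes $F'_{a'}\to F'_a$. Therefore $H_i(F')=0$ for $i>h$. By the long exact sequence, $F''=F/F'$ satisfies $H_i(F'')=0$ for $i>h+1$.

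The complex $F'$ contains $e'$, so it satisfies the hypotheses for the parameters $(h,m-1)$. The complex $F''$ has the image of $e$ as a basis element, so it satisfies them for $(h+1,m-1)$. Use the multidegrees obtained from $F'$ for the sets $U$ with $m\notin U$, and those obtained from $F''$ for the sets with $m\in U$. The former have $v$th coordinate at most $c$ and the latter have $v$th coordinate greater than $c$, so all are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.syzygies}]
For (i), apply Lemma~\ref{L.complex} to the minimal $\ZZ^n$-graded free resolution of $N$, with $h=0$ and $m=k$.

For (ii), let $L$ be the lcm-lattice of $I$. It consists of the least common multiples of the subsets of the minimal monomial generators, ordered by divisibility, with $\hz=1$. By Gasharov, Peeva and Welker \cite[Thm.~2.1]{GPW99}, for $j\geq 0$ we have $\Tor_j(I,K)_a\neq0$ if and only if $x^a$ is a $(j+1)$-essential element of $L$, homology being taken over $K$.

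We check that $L$ is Helly. A family of elements of $L$ has meet different from $\hz$ exactly when its greatest common divisor lies in $I$. Suppose that the greatest common divisor of a family is not in $I$. Then it lies outside some irreducible component $J$ of $I$. The radical of $J$ is an associated prime of $I$, so $J=(x_u^p)$ or $J=(x_u^p,x_v^q)$. For each generator of $J$, some member of the family is not divisible by it. The greatest common divisor of these one or two members lies outside $J$, hence outside $I$. So $L$ is Helly.

By assumption, $L$ has a $(d+1)$-essential element $y$. Apply Proposition~\ref{P.cube} to $y$, with $k=d+1$ and $r=0$. There are $2^{d-j}\binom dj$ sign vectors $s$ with $|s|=d-j$, and their images are $(j+1)$-essential.
\end{proof}

\begin{remark}
Both parts of Theorem~\ref{T.syzygies} are sharp in all homological degrees at once. For (i), take $N=S/(x_1,\dots,x_k)$. For (ii), take $I=(x_1,x_2)\cap(x_3,x_4)\cap\dots\cap(x_{2d-1},x_{2d})$, whose lcm-lattice is $Q_d$.
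\end{remark}

\begin{thebibliography}{99}

\bibitem{A10} C.~A. Athanasiadis, \emph{On the flag $f$-vector of a graded lattice with nontrivial homology}, arXiv:1012.1451.

\bibitem{BE00} L.~J. Billera and R.~Ehrenborg, \emph{Monotonicity of the cd-index for polytopes}, Math. Z. \textbf{233} (2000), 421--441.

\bibitem{B95} A.~Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, North-Holland, Amsterdam, 1995, 1819--1872.

\bibitem{BMVW} D.~Bolognini, A.~Macchia, E.~Ventura and V.~Welker, \emph{The poset of proper divisibility}, arXiv preprint, 2015.

\bibitem{BR04} M.~Brun and T.~R\"omer, \emph{Betti numbers of $\ZZ^n$-graded modules}, Comm. Algebra \textbf{32} (2004), 4589--4599.

\bibitem{EK07} R.~Ehrenborg and K.~Karu, \emph{Decomposition theorem for the cd-index of Gorenstein$^*$ posets}, J. Algebraic Combin. \textbf{26} (2007), 225--251.

\bibitem{E17} M.~Erdmann, \emph{Topology of privacy: lattice structures and information bubbles for inference and obfuscation}, arXiv:1712.04130.

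\bibitem{GPW99} V.~Gasharov, I.~Peeva and V.~Welker, \emph{The lcm-lattice in monomial resolutions}, Math. Res. Lett. \textbf{6} (1999), 521--532.

\bibitem{K97} D.~N. Kozlov, \emph{Convex hulls of $f$- and $\beta$-vectors}, Discrete Comput. Geom. \textbf{18} (1997), 421--431.

\bibitem{M03} R.~Meshulam, \emph{Domination numbers and homology}, J. Combin. Theory Ser. A \textbf{102} (2003), 321--330.

\bibitem{M08} R.~Meshulam, \emph{On the homological dimension of lattices}, Order \textbf{25} (2008), doi:10.1007/s11083-008-9086-4.

\bibitem{W88} J.~W. Walker, \emph{Canonical homeomorphisms of posets}, European J. Combin. \textbf{9} (1988), 97--107.

\bibitem{W14} R.~Woodroofe, \emph{Matchings, coverings, and Castelnuovo--Mumford regularity}, J. Commut. Algebra \textbf{6} (2014), 287--304.

\bibitem{Z91} G.~M. Ziegler, \emph{Posets with maximal M\"obius function}, J. Combin. Theory Ser. A \textbf{56} (1991), 203--222.

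\end{thebibliography}

\end{document}
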